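\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SLC}{{SL_2(\CC)}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A trace count for the $\SLC$ Casson invariant]
{A trace count for the $\SLC$ Casson invariant of Seifert fibered homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Boden--Curtis formula for the $\SLC$ Casson invariant of a Seifert fibered homology sphere with any number of exceptional fibers. It uses one dimension inequality and the trace identities for $2\times 2$ matrices. Higgs bundles and computations of twisted cohomology are not needed.
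\end{abstract}

\maketitle

\section{Introduction}

Curtis's invariant $\la_\SLC(\Si)$ counts, with multiplicity, the isolated irreducible $\SLC$ characters of a closed 3-manifold $\Si$ \cite{C}. Boden and Curtis evaluated it on every Seifert fibered homology sphere \cite[Theorem 2.7]{BC}. They locate the isolated characters through Simpson's correspondence with parabolic Higgs bundles \cite{S}, and they find the multiplicities by Fox calculus. Our aim is to prove their formula without either tool. A count of equations shows that an isolated irreducible character is noncentral on exactly three of the standard generators. Three traces then give its existence, its uniqueness and its multiplicity together.

We first fix notation and review the general facts on which the definition of $\la_\SLC$ rests.

For a compact connected manifold $M$, let $R(M)$ be the affine algebraic set of homomorphisms $\rho\colon\pi_1M\to\SLC$. Let $X(M)$ be the set of their characters $\chi_\rho=\tr\rho$, and write $t(\rho)=\chi_\rho$. Finitely many of the functions $\chi\mapsto\chi(\ga)$ serve as coordinates making $X(M)$ an affine algebraic set. The irreducible representations and their characters form open subsets $R^*(M)$ and $X^*(M)$. The fiber of $t$ over a point of $X^*(M)$ is a single conjugation orbit, of complex dimension $3$. For all of this see \cite[\S1]{CS}.

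Let $\Si=W_1\cup_FW_2$ be a Heegaard splitting, of genus at least two, of a closed orientable 3-manifold. For $M=F,W_1,W_2$, the map $t\colon R^*(M)\to X^*(M)$ is a submersion of complex manifolds. Pullback makes $X^*(W_1)$ and $X^*(W_2)$ half-dimensional submanifolds of $X^*(F)$, and their intersection is $X^*(\Si)$ (see \cite{C,Si}).

\begin{definition}[\cite{C}]
The $\SLC$ Casson invariant is $\la_\SLC(\Si)=\sum_\chi m_\chi$. Here $\chi$ runs over the isolated points of $X^*(\Si)$, and $m_\chi$ is the local intersection number of $X^*(W_1)$ and $X^*(W_2)$ at $\chi$, taken with the complex orientations.
\end{definition}

In particular, a point of transverse intersection is isolated and contributes $1$.

Section 2 contains a test for transversality in terms of traces, the proof of the formula, and a comparison with earlier work. Section 3 supplies the proof of a classical lemma on pairs of matrices.

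\section{Seifert fibered homology spheres}

Let $\CC[\ep]$ be the ring of dual numbers, so that $\ep^2=0$. A {\sl first-order deformation} of a representation $\rho$ is a homomorphism $\tilde\rho$ into $SL_2(\CC[\ep])$ that reduces to $\rho$ modulo $\ep$. The following standard test is a version for traces of \cite[Theorem 2.1]{BC}; the idea goes back to Weil \cite{W}.

\begin{theorem}\label{test}
Let $\rho\colon\pi_1\Si\to\SLC$ be irreducible. If $\tr\tilde\rho=\chi_\rho$ for every first-order deformation $\tilde\rho$ of $\rho$, then $\chi_\rho$ is isolated in $X^*(\Si)$ and $m_{\chi_\rho}=1$.
\end{theorem}

\begin{proof}
Since $X^*(W_1)$ and $X^*(W_2)$ have complementary dimensions, it suffices to show that a vector $v$ tangent to both at $\chi_\rho$ is zero. Lift $v$ to vectors $v_i\in T_\rho R^*(W_i)\subset T_\rho R^*(F)$. The difference $v_1-v_2$ is killed by $dt$, so it is tangent to the orbit of $\rho$, which lies in $R^*(W_2)$. Thus $v_1$ is tangent to both $R^*(W_1)$ and $R^*(W_2)$.

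For $\ga\in\pi_1F$, let $\dot\rho(\ga)$ be the derivative along $v_1$ of the function $\sigma\mapsto\sigma(\ga)$ on $R^*(F)$. By the product rule, $\tilde\rho=\rho+\ep\dot\rho$ is a homomorphism $\pi_1F\to SL_2(\CC[\ep])$. If $\ga$ is trivial in $\pi_1W_i$, the function is identically $I$ on $R^*(W_i)$, so $\tilde\rho(\ga)=I$. By van Kampen's theorem, $\tilde\rho$ descends to $\pi_1\Si$. The hypothesis now gives $\tr\dot\rho(\ga)=0$ for all $\ga$. These numbers include the coordinates of $v$, so $v=0$.
\end{proof}

We also need the following lemma of Vogt and Fricke, which is proved in Section~3.

\begin{lemma}\label{fricke}
{\rm(i)} Every point of $\CC^3$ equals $(\tr A,\tr B,\tr AB)$ for some $A,B\in\SLC$.

{\rm(ii)} For each word $w$ in two letters and their inverses, there is an integer polynomial $P_w$ such that $\tr w(A,B)=P_w(\tr A,\tr B,\tr AB)$ for all $A,B$ in $SL_2$ of any commutative ring.
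\end{lemma}

\begin{theorem}[Boden--Curtis]\label{main}
For any pairwise coprime positive integers $a_1,\dots,a_n$, the Seifert fibered homology sphere $\Si=\Si(a_1,\dots,a_n)$ has
$$\la_\SLC(\Si)=\sum_{1\le i<j<k\le n}\frac{(a_i-1)(a_j-1)(a_k-1)}{4}.$$
\end{theorem}

\begin{proof}
There are integers $b_i$, with $b_i$ prime to $a_i$, such that
$$\pi_1\Si=\langle x_1,\dots,x_n,h\mid h\text{ central},\ x_i^{a_i}=h^{-b_i},\ x_1\cdots x_n=1\rangle.$$
This group is perfect, whereas a reducible representation has solvable image. Hence every nontrivial representation is irreducible.

A {\sl type} is a tuple $\tau=(\eta;C_1,\dots,C_n)$, where $\eta=\pm1$ and $C_i$ is a conjugacy class in $\SLC$ of solutions of $A^{a_i}=\eta^{b_i}I$. These matrices have finite order and so are diagonalizable. Therefore $C_i$ is determined by its trace $c_i$. It is either a central point $\pm I$, or the smooth complex surface of all elements of $\SLC$ with trace $c_i\ne\pm2$. Let $m(\tau)$ be the number of noncentral $C_i$.

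The representations with $\rho(h)=\eta I$ and $\rho(x_i)\in C_i$ form the algebraic set
$$R_\tau=\{(A_1,\dots,A_n)\in C_1\times\dots\times C_n\mid A_1\cdots A_n=I\}.$$
By Schur's lemma, every irreducible $\rho$ lies in some $R_\tau$. The type $\tau$ is determined by $\chi_\rho$.

\begin{lemma}\label{isolated}
If $\rho\in R_\tau$ is irreducible and $\chi_\rho$ is isolated, then $m(\tau)=3$.
\end{lemma}

\begin{proof}
Put $m=m(\tau)$. If $m\le2$, the relation $A_1\cdots A_n=I$ makes the image of $\rho$ abelian. So $m\ge3$.

The set $R_\tau$ is a fiber of a map from a $2m$-dimensional complex manifold to $\SLC$. It is thus locally cut out by three holomorphic equations, and its dimension at $\rho$ is at least $2m-3$. On the other hand, since $\chi_\rho$ is isolated, all representations near $\rho$ lie in the $3$-dimensional orbit $t^{-1}(\chi_\rho)$. Hence $2m-3\le3$.
\end{proof}

\begin{lemma}\label{three}
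If $m(\tau)=3$, then $R_\tau$ is nonempty and consists of irreducible representations. These representations and their first-order deformations all have the same trace function.
\end{lemma}

\begin{proof}
Let $i<j<k$ index the noncentral classes, and let $\delta I$ be the product of the central ones, where $\delta=\pm1$. The product relation reads $A_k=\delta(A_iA_j)^{-1}$. So $R_\tau$ is the set of pairs $(A,B)=(A_i,A_j)$ in $\SLC$ with
\begin{equation}\label{traces}
(\tr A,\tr B,\tr AB)=(c_i,c_j,\delta c_k).
\end{equation}
It is nonempty by Lemma \ref{fricke}(i). Its elements are nontrivial, hence irreducible.

Let $\tilde\rho$ be any first-order deformation of any $\rho\in R_\tau$, for instance $\rho$ itself. Write
$$\tilde\rho(h)=\eta I+\ep H,\qquad \tilde\rho(x_l)=A_l+\ep U_l\quad(1\le l\le n).$$
Since $h$ is central, $H$ commutes with the image of $\rho$ and is therefore scalar. Since $\det\tilde\rho(h)=1$, it is also traceless, so $H=0$. It follows that $(A_l+\ep U_l)^{2a_l}=I$. Taking the coefficient of $\ep$ and multiplying on the right by $A_l$ gives
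$$\sum_{r=0}^{2a_l-1}A_l^{\,r}\,U_l\,A_l^{-r}=0.$$
Hence $\tr U_l=0$ for every $l$, and $U_l=0$ whenever $A_l$ is central.

Thus $\tilde\rho$ sends $h$, and each $x_l$ with $l\ne i,j,k$, to the scalar prescribed by $\tau$. Moreover $A=\tilde\rho(x_i)$ and $B=\tilde\rho(x_j)$ satisfy $\tilde\rho(x_k)=\delta(AB)^{-1}$ and \eqref{traces}. For $\ga\in\pi_1\Si$ we can therefore write $\tilde\rho(\ga)=\pm w(A,B)$, with a sign and a word depending only on $\ga$ and $\tau$. By Lemma \ref{fricke}(ii),
$$\tr\tilde\rho(\ga)=\pm P_w(c_i,c_j,\delta c_k),$$
which is independent of both $\rho$ and $\tilde\rho$.
\end{proof}

By Lemma \ref{three} and Theorem \ref{test}, each type with $m(\tau)=3$ contributes exactly $1$ to $\la_\SLC(\Si)$. By Lemma \ref{isolated}, the other types contribute nothing. It remains to count types.

Given $\eta$, a class $C_i$ corresponds to an eigenvalue $\zeta$, taken up to inversion, with $\zeta^{a_i}=\eta^{b_i}$. The class is central when $\zeta=\pm1$. Choose an index $e$ such that $a_i$ is odd for all $i\ne e$.

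For $i\ne e$ and either value of $\eta$, exactly one of the $a_i$ solutions is $\pm1$. This gives one central and $(a_i-1)/2$ noncentral choices of $C_i$.

We choose $\eta$ and $C_e$ together. The equation $\zeta^{a_e}=\eta^{b_e}$ has $2a_e$ solutions $(\eta,\zeta)$. Exactly two of them have $\zeta=\pm1$, because $a_e$ and $b_e$ are not both even. This gives two central and $a_e-1$ noncentral choices. Consequently
\begin{equation}\label{gf}
\sum_\tau s^{m(\tau)}=2\prod_{i=1}^n\Bigl(1+\frac{a_i-1}{2}\,s\Bigr),
\end{equation}
and the coefficient of $s^3$ is the asserted sum.
\end{proof}

\begin{remark}
When $n=3$, every irreducible representation has $m(\tau)=3$. So a Brieskorn sphere $\Si(p,q,r)$ has exactly $\frac14(p-1)(q-1)(r-1)$ irreducible characters, all of multiplicity one. This is the case that Boden and Curtis go on to combine with a surgery formula in their study of twist knots. We do not revisit that application.
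\end{remark}

The device of sorting representations by the conjugacy classes of the $\rho(x_i)$ comes from the work of Fintushel and Stern on $SU(2)$ \cite{FS}. Boden and Curtis use it as well. For $n=3$ they also use the fact that three traces determine a character, and \eqref{gf} condenses their two-case count of roots of unity.

Our proof departs from theirs in Lemmas \ref{isolated} and \ref{three}. In \cite{BC}, each component of $X^*(\Si)$ is transferred to a polygon group and then identified with a smooth moduli space of parabolic Higgs bundles of dimension $2m-6$. But the invariant discards the positive-dimensional components, so one need not know that they are smooth, connected or even nonempty. A lower bound on dimension is enough, and it is provided by the parameter count familiar from the theory of rigid local systems \cite{K}. The multiplicities are obtained in \cite{BC} from a separate computation of cocycles and coboundaries, written out for $n=3$. Here they come from running the uniqueness argument over $\CC[\ep]$.

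Several later papers are close to this one. Andersen and Misteg{\aa}rd \cite{AnM} parametrize the connected components of $X^*(\Si)$ by explicit matrix computations, also using the irreducibility of nontrivial representations. For Seifert manifolds over $S^2$ with three exceptional fibers and nonzero Euler number, Detcherry, Kalfagianni and Sikora \cite{DKS} count the characters and show that the irreducible ones are isolated and reduced. Detcherry \cite{D} finds the nonreduced characters of those manifolds by differentiating trace relations. The Higgs bundle description remains useful for the topology of the positive-dimensional components, about which our argument says nothing; see Abouzaid and Manolescu \cite{AbM} and Mu\~noz-Ech\'aniz \cite{ME}.

\section{Proof of Lemma \ref{fricke}}

The argument is classical; see Goldman's account \cite{G}. For (i), given $(x,y,z)\in\CC^3$, choose $u\in\CC^*$ with $u+u^{-1}=z$ and take
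$$A=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}0&u\\-u^{-1}&y\end{pmatrix}.$$

For (ii), put $(x,y,z)=(\tr A,\tr B,\tr AB)$. By the Cayley--Hamilton theorem, $A^{-1}=xI-A$, $B^{-1}=yI-B$ and $B^{-1}A^{-1}=zI-AB$. Hence
$$A^2=xA-I,\qquad B^2=yB-I,\qquad BA=-AB+yA+xB+(z-xy)I.$$
These rules rewrite $w(A,B)$ as a combination of $I,A,B,AB$ whose coefficients are integer polynomials in $x,y,z$ depending only on $w$. Taking the trace gives $P_w$. \qed

\end{document}
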